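\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin={2.5cm,3cm},hmargin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\kk}{\mathbf k}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{\bf THE TWO INFINITE BIPARTITE MAPS HAVE THE SAME LAW, WITH A SHARP UNIVERSAL ERROR TERM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the ball of radius $R$ of a uniform bipartite planar map is given by the ball of radius $S$ of its well-labelled looptree, except on an event whose probability has exact order $R/\sqrt S$. The constants depend neither on the size nor on the face degrees. In particular, the constructions of Chassaing--Durhuus and of Krikun define the same infinite map for arbitrary even face degrees at least $4$.
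\end{abstract}

\noindent{\bf AMS classification:} 60C05, 05C80, 60J80.

\section{Introduction}

Much of what is known about distances in random planar maps comes from codings by labelled trees. The coding of quadrangulations is due to Cori and Vauquelin \cite{CV} and to Schaeffer \cite{Sc}. Bouttier, Di Francesco and Guitter \cite{BDG} extended it to other face degrees. For rooted maps the labels are positive, and they are the distances to the root vertex.

\medskip
This gives two ways of defining an infinite random quadrangulation. Krikun \cite{Kr}, following Angel and Schramm \cite{AS}, takes the local limit of the maps. Chassaing and Durhuus \cite{CD} take the local limit of the trees and decode it afterwards. Decoding is not continuous, because a small label can sit far from the root of the tree. M\'enard \cite{Me} proved that the two definitions agree nonetheless. He showed that, for fixed $R$, the probability of finding a label at most $R$ beyond generation $S$ vanishes when the size and then $S$ tend to infinity. His proof relies on explicit formulas for quadrangulations.

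Related estimates were later obtained for other quadrangulation models by Le Gall and M\'enard \cite{LGM}, who identified the scale $S\approx R^2$ in the infinite tree, and by Caraceni and Curien \cite{CC} for the half-plane. Curien, M\'enard and Miermont \cite{CMM} gave a third construction, in which labels are unconstrained and decoding is continuous. Curien and Le Gall \cite{CLG} used it to compare balls of growing radius. It is this third construction that was extended to Boltzmann maps \cite{BS,St}; its labels are not distances to the root. The question is also close to the coalescence of geodesics, for which exact formulas exist in triangulations and quadrangulations \cite{Kr,CM}.

\medskip
Our main result, Theorem \ref{main}, is an optimal quantitative form of M\'enard's theorem for every list of face degrees $2k_1,\dots,2k_F\ge4$. The probability of a label at most $R$ at distance more than $S$ from the root is at most $CR/\sqrt S$. It is at least $cR/\sqrt S$ as soon as $S$ lies between $R^2$ and a small multiple of the typical diameter of the coding object. Here $c$ and $C$ are absolute constants. No limit is taken, and there is no criticality, moment or regularity assumption. The equality of the two infinite maps follows along any sequence of degrees, including those for which the limit has an infinite face. Odd degrees are not treated.

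The proof does not enumerate trees with positive labels. We show that the volume of balls is doubling, uniformly in the degrees, and that the labels contain many independent fair bits. Switching these bits spreads out the gap between two distant minima, in the spirit of Nazarov's Gaussian anti-concentration inequality \cite{Na}. Doubling and a bootstrap remove the logarithmic loss that this kind of argument usually has. Section \ref{prel} describes the coding, Section \ref{defs} gives the two definitions, and Section \ref{equal} states and proves the theorem.

\section{Preliminaries}\label{prel}

The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Any other dependence is shown by a subscript.

\subsection{Well-labelled looptrees}

We use the looptree form \cite{Ma} of the mobiles of \cite{BDG}. A \emph{looptree} is a finite connected plane graph in which each edge borders the outer face and lies on exactly one cycle. Our cycles have length at least $2$. A \emph{corner} is a corner of the outer face. Walking around this face puts the corners in the cyclic \emph{contour order} and orients each edge $e$ from $e_-$ to $e_+$.

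A \emph{labelling} is an integer function $\ell$ on the vertices such that
\[g(e):=\ell(e_+)-\ell(e_-)+1\ge0\]
for every edge. We always normalise it by $\min\ell=1$. A labelling thus amounts to choosing, for each cycle of length $k$, a composition of $k$ into $k$ nonnegative parts $g(e)$. A \emph{well-labelled looptree} is a labelled looptree rooted at a corner of label $1$. When all cycles have length $2$, this is a well-labelled tree with doubled edges.

Let $B_S(\omega)$ be the rooted, labelled plane graph formed by the oriented edges of $\omega$ that have an endpoint within distance $S$ of the root. It determines the contour order of the corners within distance $S$ of the root. These balls define the local distance, and infinite looptrees are the new points of the completion. Set
\[\Omega_S(R)=\{\omega:\ \text{some vertex of label at most $R$ is at distance more than $S$ from the root}\}.\]
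We write $\mathcal C$ for the set of looptrees, finite or not, in which each label occurs finitely often.

\subsection{Bipartite maps}

For a rooted planar map $M$, let $B_R(M)$ be the submap induced by the vertices within distance $R$ of the root vertex. These balls define the local topology on maps. On quadrangulations it is Krikun's topology.

A \emph{profile} is a finite multiset $\kk=\{k_1,\dots,k_F\}$ of integers $k_i\ge2$. We put
\[n=\sum k_i,\qquad V=2+\sum(k_i-1),\qquad \sigma^2=\sum(k_i-1)^2.\]
Let $\nu_\kk$ be the uniform law on rooted planar maps with face degrees $2k_1,\dots,2k_F$. These maps have $n$ edges and $V\ge n/2+2$ vertices. The following argument is that of Angel and Schramm \cite{AS}.

\begin{lemma}\label{deg}
Under $\nu_\kk$, the root vertex has degree more than $2d$ with probability at most $(11/12)^d$.
\end{lemma}
\begin{proof}
By Tutte's formula \cite{Tu}, the number of rooted maps with a root face of degree $2p$ and $j$ other numbered faces, of degrees $2h_1,\dots,2h_j$, is
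\[p\binom{2p}{p}\frac{(e-1)!}{(e-j+1)!}\prod_i\binom{2h_i-1}{h_i},\qquad e=p+\sum h_i.\]
Those whose root vertex has degree one are counted by replacing $p$ with $p-1$. If $p\ge2$ and all $h_i\ge2$, their proportion is $\frac{p-1}{4p-2}\cdot\frac{e-j+1}{e-1}\ge\frac1{12}$.

Delete the edges at the root vertex one by one, keeping the component of this vertex. At each step the remaining map is uniform, given its root face degree, its other face degrees and the earlier steps. If $p=1$, either one edge remains or $p\ge2$ at the next step. Hence any two consecutive steps end the process with probability at least $1/12$.
\end{proof}

\subsection{The extended correspondence}\label{bij}

Given a finite labelled looptree $\omega$, add a vertex $\rho$ in its outer face and join it to each corner of label $1$. Join every other corner to the next corner with a smaller label. The new edges form a map $\Phi(\omega)$. We recall the following facts \cite{BDG,Ma}.

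The mapping $\Phi$ is a bijection from well-labelled looptrees with cycle lengths $k_i$ to rooted maps with face degrees $2k_i$, and the root vertex is $\rho$. It is also a bijection from labelled looptrees with an arbitrary marked corner to maps with a marked edge and a marked vertex $\rho$. Labels are distances to $\rho$. If $[z,z']$ is an interval of corners, then \cite[Lemma 3.1]{LG}
\begin{equation}\label{dist}
d_{\Phi(\omega)}(z,z')\le\ell(z)+\ell(z')-2\min_{[z,z']}\ell+2 .
\end{equation}
The inverse mapping is local. An edge $e$ of $\omega$ corresponds to a stretch of face boundary made of one step towards $\rho$ and a maximal run of $g(e)$ steps away from $\rho$. So $B_S(\omega)$ can be read from $B_{R+1}(\Phi(\omega))$ when its labels are at most $R$.

Let $\Phi_{R,S}(\omega)$ be the map obtained by applying the joining rule only to the corners that have label at most $R$ and lie within distance $S$ of the root. It is a function of $B_S(\omega)$. For finite $\omega$, the rule shows that
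\begin{equation}\label{iff}
B_R(\Phi(\omega))=\Phi_{R,S}(\omega)\quad\Longleftrightarrow\quad\omega\notin\Omega_S(R).
\end{equation}
For $\omega\in\mathcal C$, the map $\Phi_{R,S}(\omega)$ does not depend on $S$ once $S$ is large. We define $\Phi(\omega)$ as the increasing union over $R$ of these maps. For trees with one spine this is the extension used in \cite{CD,Me}.

\section{Uniform infinite maps}\label{defs}

\subsection{Direct definition}

Let $(\kk_j)$ be a sequence of profiles. If $\nu_{\kk_j}$ converges weakly to a law $\nu$, we call $\nu$ the infinite map in the sense of Krikun. This convergence holds for quadrangulations \cite{Kr}. Budzinski and Louf \cite{BL} proved it when the law of the root face degree converges to a law with finite mean. We shall not need these results.

\subsection{Indirect definition}

Let $\mu_\kk$ be the uniform law on well-labelled looptrees with cycle lengths $\kk$, so that $\Phi_*\mu_\kk=\nu_\kk$. If $\mu_{\kk_j}$ converges weakly to a law $\mu$ carried by $\mathcal C$, we call $\Phi_*\mu$ the infinite map in the sense of Chassaing and Durhuus.

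Two related laws will be useful. Let $\PP$ be the uniform law on labelled looptrees of profile $\kk$ with a marked corner of arbitrary label. We call this corner the \emph{base} and denote its vertex by $o$. Under $\PP$ the compositions on the cycles are independent and uniform, and $\rho$ is a uniform vertex of a uniform map. Let $D$ be the number of corners of label $1$. It is the degree of $\rho$, so $1\le\EE D=2n/V\le4$.

Let $\hP$ be the uniform law on well-labelled looptrees with a base, and let $v_0$ be the vertex of the root. Forgetting the base gives $\mu_\kk$. For an event $G(z)$ that depends on the root corner $z$,
\begin{equation}\label{bias}
\hP(G)=\frac1{\EE D}\sum_z\PP\big(\ell(z)=1,\ G(z)\big).
\end{equation}
In such sums, corners and vertices are numbered from the base. By Lemma \ref{deg} and the Cauchy--Schwarz inequality, for events $G$ that do not involve the root,
\begin{equation}\label{comp}
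\PP(D\ge d)\le Ce^{-cd},\qquad \tfrac14\PP(G)\le\hP(G)\le C\,\PP(G)^{1/2}.
\end{equation}
Finally, $L_r$ is the set of vertices of the looptree with label at most $r$, and $N(r)=|L_r|$.

\section{Equality of the two infinite maps}\label{equal}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item[(i)] For every profile $\kk$ and all integers $R,S\ge1$,
\[\mu_\kk\big(B_R(\Phi(\omega))\ne\Phi_{R,S}(\omega)\big)=\mu_\kk(\Omega_S(R))\le C\frac R{\sqrt S}.\]
\item[(ii)] If $R^2\le S\le c\sigma$, this probability is at least $cR/\sqrt S$.
\item[(iii)] The family $(\mu_\kk)$ is tight. For any sequence of profiles, $\mu_{\kk_j}$ converges to a law $\mu$ if and only if $\nu_{\kk_j}$ converges to a law $\nu$. In that case $\mu(\mathcal C)=1$ and $\Phi_*\mu=\nu$. Moreover, for all $j,R,S$,
\[d_{TV}\big((B_R)_*\nu_{\kk_j},(B_R)_*\Phi_*\mu\big)\le d_{TV}\big((B_S)_*\mu_{\kk_j},(B_S)_*\mu\big)+2C\frac R{\sqrt S}.\]
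If the sizes tend to infinity, then $cR/\sqrt S\le\mu(\Omega_S(R))\le CR/\sqrt S$ whenever $R^2\le S$.
\end{enumerate}
\end{theorem}

\begin{remark}
With all $k_i=2$, part (iii) and the convergence of trees in \cite{CD} give the main theorem of \cite{Me}. The diameter of the looptree is of order $\sigma$ \cite{Ma}, so the range in (ii) is the natural one. By averaging, (i) holds for Boltzmann maps with arbitrary weights on even degrees at least $4$, conditioned on any notion of size.
\end{remark}

In Sections \ref{vol} to \ref{small} the profile is fixed and we work under $\PP$.

\subsection{Volume of balls}\label{vol}

\begin{lemma}\label{path}
Fix the looptree and a path of $q$ distinct edges, whose edges on each cycle are consecutive. For $a\ge3$, the oscillation of $\ell$ along the path has $L^a$ norm at most $C_a\sqrt q$.
\end{lemma}
\begin{proof}
We have $\PP(g(e)\ge s)\le(2/3)^s$. Given the multiset of values of $g-1$ on a cycle, the increment along $j$ of its edges is the sum of a sample without replacement from a centred population. Its $a$-th absolute moment is at most that of a sample with replacement \cite[Theorem 4]{Ho}. So its $L^a$ norm is at most $C_a\sqrt j$. Different cycles are independent, so the Marcinkiewicz--Zygmund inequality gives the same bound for any $j$ consecutive edges of the path. Dyadic chaining concludes.
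\end{proof}

We code the based looptree by a plane tree, as in \cite{JS}. Its $n+1$ nodes, in depth-first order, are the successive corners from the base back to the base. A corner at which the contour starts a new cycle of length $k$ has $k$ children, namely the corners that follow the edges of this cycle. The other nodes are leaves, and there is one for each vertex. The tree is uniform among those with out-degrees $\kk$.

Let $v$ be a uniform leaf, which we identify with its vertex. Let $a_0=v,a_1,a_2,\dots$ be its ancestral line and $\kappa_i$ the out-degree of $a_i$. Given $(\kappa_i)$, the ranks of the $a_{i-1}$ among the children of the $a_i$ are independent and uniform. Given the line and their profiles, the subtrees hanging off the line are independent and uniform. The \emph{right subtrees} are those that follow $v$, in depth-first order. The left subtrees are defined by mirror symmetry.

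To the $n$ nodes other than $v$ attach the numbers $x_i=\text{out-degree}-1$. Then $\sum x_i=0$ and $\sum x_i^2\le2\sigma^2$. By the cycle lemma these nodes, read cyclically after $v$, come in uniform order. We may therefore order them by independent uniform times $U_i\in[0,1]$. Put
\[Z(t)=\sum_i x_i\one_{U_i\le t}=\sum_i x_i(\one_{U_i\le t}-t),\qquad \tau_p=\inf\{t:Z(t)=-p\}.\]
Each process $(\one_{U_i\le t}-t)/(1-t)$ is a martingale. If $v$ has at least $p$ right subtrees, the first $p$ consist exactly of the nodes with times at most $\tau_p$. Otherwise all nodes after $v$ have times at most $\tau_p$. For real $p\ge1$ define
\[\Lambda(p)=\sum_i\min\Big(\frac{x_i^2}{p^2},\frac{|x_i|}p\Big),\qquad m(p)=V\min\Big(1,\frac1{\Lambda(p)}\Big).\]
For $K\ge1$ we have $\Lambda(p)/K^2\le\Lambda(Kp)\le\Lambda(p)/K$, hence $m(p)\le m(Kp)\le K^2m(p)$. Also $\Lambda(1)=2(V-2)$, $m(1)\le2$ and $\Lambda(\sigma)\ge1$.

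\begin{lemma}\label{osc}
We have $\big\|\max|\ell-\ell(o)|\big\|_8\le C\sqrt\sigma$.
\end{lemma}
\begin{proof}
Doob's inequality on $[0,1/2]$ and time reversal give $\|\sup|Z|\|_4\le C\sigma$. At most $2\sup|Z|+1$ subtrees hang to the right of any ancestral line. By symmetry, the same $L^4$ bound holds on the left.

Choose an internal node $a$, with probability $(k-1)^2/\sigma^2$ if its out-degree is $k$. The cycles of $a$ and of its ancestors have total length at most $C\sigma$ in $L^4$. They are covered by two paths as in Lemma \ref{path}. So the oscillation of $\ell$ on them is at most $C_0\sqrt\sigma$ in $L^8$, with $C_0$ absolute.

Let $\sigma_j$ be the parameters of the subtrees that remain when $a$ and its ancestors are removed. Then $\EE\sum\sigma_j^4/\sigma^4$ is the probability that two further independent copies of $a$ fall in the same subtree. Among three nodes, at most one pair has this property with respect to the third. So this probability is at most $1/3$. If the lemma holds with constant $K$ for profiles with fewer faces, the norm is at most
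\[C_0\sqrt\sigma+\Big(K^8\,\EE\sum\sigma_j^4\Big)^{1/8}\le(C_0+3^{-1/8}K)\sqrt\sigma.\]
The induction closes with $K=C_0/(1-3^{-1/8})$.
\end{proof}

\begin{lemma}\label{walk}
Let $p\ge1$ be an integer, $t\le1/2$, $h\ge1$ and $\lambda\ge2$. Then
\[\PP(\tau_p\le t)\le Ct\Lambda(p),\qquad\PP(\tau_p>t)\le\frac C{(t\Lambda(p))^{1/4}},\qquad\PP\Big(\sum_{U_i\le t}x_i^2>h^2\Big)\le t\Lambda(h).\]
If $\Lambda(p)\ge2\lambda^5$, then $v$ has at least $p$ right subtrees with probability at least $1-C/\lambda$.
\end{lemma}
\begin{proof}
For the first bound, assume $t\Lambda(p)\le1/2$. In the centred expression of $Z$, the terms with $x_i>p$ contribute at least $-p/2$ on $[0,t]$. The others have total variance at most $tp^2\Lambda(p)$, and Doob's inequality applies.

For the second, assume $K=(t\Lambda(p))^{1/4}\ge2$ and take $h=Kp$, so that $t\Lambda(h)\ge K^2$. The martingale $Z(s)/(1-s)$ stopped at $\tau_p\wedge t$ is at least $-2p$. So it exceeds $h$ with probability at most $2/K$. If it does not and $\tau_p>t$, then $|Z|\le h$ on $[0,t]$, and no jump larger than $2h$ has occurred. This implies $|Y-\beta|\le h$, where
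\[Y=\sum_{x_i\le2h}x_i(\one_{U_i\le t}-t),\qquad\beta=t\sum_{x_i>2h}x_i.\]
Now $K^2\le2\operatorname{Var}(Y)/h^2+\beta/h$. If $\operatorname{Var}Y\ge h^2K^2/4$, the Berry--Esseen inequality gives $\PP(|Y-\beta|\le h)\le C/K$. Otherwise $\beta\ge hK^2/2$, and Chebyshev's inequality gives the same bound.

The third bound is Markov's inequality for $\sum_{U_i\le t}\min(1,x_i^2/h^2)$.

For the last claim, note that $V\ge\lambda^5$. With probability at least $1-C/\lambda$, we have $\tau_p\le1/(2\lambda)$ and at most $V/\lambda$ leaves have times below $1/(2\lambda)$. The number of leaves after $v$ is uniform on $\{0,\dots,V-2\}$, so it exceeds $V/\lambda$ with probability at least $1-C/\lambda$.
\end{proof}

\begin{proposition}\label{volume}
For $r\ge1$ and $\lambda\ge2$, with probability at least $1-C/\lambda$,
\[\lambda^{-C}m(r^2)\le N(r)\le\lambda^Cm(r^2).\]
In particular,
\begin{equation}\label{doubling}
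\PP\big(N(\lambda)>\lambda^C\big)\le C/\lambda,\qquad\PP\big(N(\lambda r)>\lambda^CN(r)\big)\le C/\lambda.
\end{equation}
\end{proposition}
\begin{proof}
Both $\rho$ and $v$ are uniform vertices of the map. So $N(r)+1$ has the law of $|\mathcal B|$, where $\mathcal B$ is the set of vertices within distance $r$ of $v$ in the map. Call an event \emph{likely} if it has probability at least $1-C/\lambda$.

\emph{Lower bound.} Let $p$ be the largest positive integer with $p\le r^2/\lambda^7$ and $\Lambda(p)\ge2\lambda^5$, or $p=0$ if there is none. Since $p+1$ violates one of the conditions, $m(r^2)\le\lambda^{14}m(p+1)$. If $p=0$ there is nothing to prove.

Otherwise put $t_-=1/(\lambda\Lambda(p))$ and $t_+=\lambda^4/\Lambda(p)$. By Lemma \ref{walk}, it is likely that $t_-<\tau_p\le t_+$, that the first $p$ right subtrees exist, and that their parameters satisfy $\sum\sigma_j^2\le(\lambda^5p)^2$. Condition on the line and on profiles with the last two properties. By Lemmas \ref{path} and \ref{osc}, the maximum of $|\ell-\ell(v)|$ on these subtrees has $L^8$ norm at most $C\lambda^{5/2}\sqrt p\le Cr/\lambda$. It is thus likely to be at most $r/6$. Since $r\ge4$ here, \eqref{dist} then places all their leaves in $\mathcal B$.

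The number of leaves with times at most $t_-$ is binomial with mean $(V-2)t_-$. By Chebyshev's inequality and $|\mathcal B|\ge1$, it is likely that $|\mathcal B|\ge(V-2)t_-/\lambda\ge m(p)/(3\lambda^2)$.

\emph{Upper bound.} We use a form of the cactus bound \cite{CLGM}. Condition on $(\kappa_i)$. Define the \emph{height} of a vertex as its label minus $\ell(v)-\lfloor r\rfloor-1$, so that heights are positive on $\mathcal B$. Let $Y_i$ be the height of $a_i$.

Go round the cycle of $a_i$, starting from the vertex of $a_{i-1}$, and replace each edge $e$ by one down step and $g(e)$ up steps. This gives a uniform bridge of $2\kappa_i$ steps from $Y_{i-1}$ to $Y_{i-1}$, whose first step is down. Its down steps correspond to the vertices of the cycle and start at their heights. The \emph{exit step}, which corresponds to the vertex of $a_i$, is a uniform down step. Say that $i$ \emph{blocks} if the exit step lies between the first and last visits of the bridge to $-1$.

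Suppose that $i$ blocks. Let $x$ and $x'$ be the vertices of the last down steps before these two visits. Their heights are at most $0$. Consider the contour interval from the corner where the cycle leaves $x'$ to the corner where it leaves $x$. Apart from its first corner, it consists of the subtrees of consecutive children of $a_i$, one of which is $a_{i-1}$. No vertex except $x'$ has corners both inside and outside this interval. An edge of the map between two corners of positive height passes only over corners of positive height, so it cannot pass over an end of the interval. Hence $\mathcal B$ is contained in these subtrees.

Suppose next that no index before $i$ blocks. If $i$ does not block either, then $Y_i\ge0$. On the event that $i$ blocks, reversing the order of the steps between the two visits is a measure-preserving involution, and it changes the sign of $Y_i+\frac12$. As $Y_i-Y_{i-1}$ is centred, $(Y_i+\frac12)\one\{\text{none of }1,\dots,i\text{ blocks}\}$ is a nonnegative martingale. With $h=\lambda r$, for each $i$,
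\begin{equation}\label{mart}
\PP(\text{none of }1,\dots,i\text{ blocks},\ Y_i\notin[0,h])\le C/\lambda.
\end{equation}

Put $q=\lambda^3h^2$. Let $i$ be the first index such that $\kappa_i>q$ or $\kappa_1+\dots+\kappa_i\ge\lambda^2q$.
\begin{itemize}
\item If there is none, at most $\lambda^2q$ subtrees hang off the whole line.
\item Suppose $\kappa_i\le q$. The increments $Y_j-Y_{j-1}$ are independent, with variances $(\kappa_j-1)/3$ and third absolute moments at most $C\kappa_j^{3/2}$. The Berry--Esseen inequality gives $\PP(Y_i\in[0,h])\le C/\lambda$. By \eqref{mart}, it is likely that one of $1,\dots,i$ blocks.
\item Suppose $\kappa_i>q$. By \eqref{mart}, it is likely that an earlier index blocks or that $Y_{i-1}\in[0,h]$. In the latter case put $q'=\lceil\lambda^2h^2\rceil$. The first $q'$ steps of the bridge have bounded density with respect to simple random walk, and so do the last $q'$. It is therefore likely that both stretches visit $-1$ and that neither contains the exit step. Then $i$ blocks, and the interval above involves at most $q'$ children on each side of $a_{i-1}$.
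\end{itemize}
In every case it is likely that $\mathcal B\setminus\{v\}$ lies in the first $p=\lceil2\lambda^2q\rceil$ subtrees on the two sides of the line. If $\lambda^4/\Lambda(p)\le1/2$, then $\tau_p\le\lambda^4/\Lambda(p)$ is likely. By Markov's inequality and mirror symmetry, these subtrees are then likely to have at most $2\lambda^5m(p)$ leaves. Otherwise $V\le2\lambda^4m(p)$. Since $m(p)\le\lambda^Cm(r^2)$, the proof is complete.
\end{proof}

\subsection{Independent bits in the labels}

On each cycle, with edges $(e_i)_{i\in\mathbb Z/k\mathbb Z}$, choose $a\in\mathbb Z/k\mathbb Z$ uniformly and independently of everything else. Pair $e_i$ with $e_{a-i}$ when they are distinct. We call these pairs \emph{cuts}.

Removing a cut splits the looptree in two. The vertices in the part that does not contain $o$ are \emph{below} the cut, and the cut is \emph{above} them. Cuts do not cross, so those above a given vertex are nested. An edge of a geodesic of the looptree is paired with an edge off this geodesic with probability at least $1/2$. Markov's inequality gives:
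\begin{equation}\label{fold}
\begin{gathered}
\text{among $q$ given edges of a geodesic, with probability at least $1/3$,}\\
\text{at least $q/4$ belong to cuts that separate its endpoints.}
\end{gathered}
\end{equation}

We now extract a Bernoulli part from each cut, a classical device \cite{McD}. Let $e$ be the edge by which the cycle enters the side below the cut, and $e'$ the other edge. Let $\G$ be generated by the based looptree, the cuts, the values of $g$ on unpaired edges, and the numbers $g(e)+g(e')$ and $\lfloor g(e')/2\rfloor$ for all cuts. We also include in $\G$ the independent auxiliary choices made later.

A cut is \emph{free} if $g(e)+g(e')>2\lfloor g(e')/2\rfloor$. A cut that is not free has $g(e)=0$. The \emph{bit} of a free cut is $\xi=g(e')\bmod2$. Given $\G$, the bits are independent and fair. Before renormalisation, switching a bit from $0$ to $1$ subtracts $1$ from the labels below the cut.

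Let $|x|$ be the number of free cuts above the vertex $x$. These have \emph{depths} $1,\dots,|x|$, counted from $o$. For a set of vertices, $\diam$ is the largest number of free cuts that separate two of its elements. To avoid boundary cases, we add fictitious cuts of depths $0,-1,\dots$ above all vertices. They carry independent fair bits and have no effect on normalised labels.

An \emph{$S$-block} $I$ is a nested sequence of such cuts with depths $jS+1,\dots,(j+1)S$, for some $j\in\mathbb Z$. Let $A_I$ be the set of vertices below its first cut and $A_I^-\subset A_I$ the set of vertices below its last cut. Put $X_I=\sum_I(\xi-\frac12)$. We write $I_S(x)$ and $I'_S(x)$ for the blocks above $x$ with $j=\lfloor|x|/S\rfloor-2$ and $j=\lfloor|x|/S\rfloor-3$. For even $S$,
\begin{equation}\label{nest}
A_{I_{S/2}(x)}\subset A^-_{I_S(x)},\qquad A_{I_S(x)}\subset A^-_{I'_S(x)}.
\end{equation}

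\begin{definition}
An event $G$ is \emph{$(K,\varepsilon)$-erasable into $H$} if there is a random modification of the labelling, defined on $G$ and changing each label by at most $K$, under which the image of $\PP(\cdot\cap G)$ is at most $\varepsilon\,\PP(\cdot\cap H)$. We omit $H$ when it is the whole space.
\end{definition}

\begin{lemma}\label{erase}
Suppose that, for each vertex $x$, the event $G_x$ is a union of $q$ events that are $(K,\varepsilon)$-erasable into $H$. Let $r\ge1$ and $\lambda\ge2$. Then $C/\lambda+\lambda^Cq\varepsilon\,\PP(H)$ is an upper bound for the probability that
\begin{enumerate}
\item[(a)] $G_x$ holds for some $x\in L_r$, provided $\lambda\ge r+2K$;
\item[(b)] $G_x$ holds for a uniformly chosen $x\in L_r$, provided $\lambda r\ge r+2K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Denote modified quantities by primes. Then $\one_{\ell(x)\le r}/N(r+2K)\le\one_{\ell'(x)\le r+K}/N'(r+K)$. Hence
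\[\EE\Big[\frac{\#\{x\in L_r:G_x\}}{N(r+2K)}\Big]\le q\varepsilon\,\EE\Big[\one_H\sum_x\frac{\one_{\ell(x)\le r+K}}{N(r+K)}\Big]=q\varepsilon\,\PP(H).\]
Both claims follow from \eqref{doubling}.
\end{proof}

We use two kinds of modification.

\emph{Resampling.} Let $J$ be a set of edges that is chosen independently of the labels and contains no whole cycle. Uniform compositions of $s+1$ and of $s$ into the same number of parts are coupled by removing a uniform unit. So we can replace $g|_J$ by any other possible value and adjust the remaining parts of each cycle, all in the same direction, so that they stay conditionally uniform. If $G$ and $G'$ are events about $g|_J$, this transforms $\PP(\cdot\mid G)$ into $\PP(\cdot\mid G')$, given the looptree and the cuts.

\emph{Lowering and raising.} To \emph{lower by $t$} through an $S$-block $I$ is to switch $t$ of its zero bits, chosen uniformly. Before renormalisation, this subtracts $t$ from the labels in $A_I^-$, between $0$ and $t$ from those in $A_I$, and nothing elsewhere. To \emph{raise} is to switch ones instead. Lowering maps the uniform law on $\{X_I=y\}$ to the uniform law on $\{X_I=y+t\}$, and
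\[\frac{\PP(X_I=y+1)}{\PP(X_I=y)}=\frac{S/2-y}{S/2+y+1}.\]
This gives the first two of the following facts. The third follows from the effect on the labels.
\begin{enumerate}
\item[(S1)] If $G\subset\{X_I+t\le S/4\}$, the image of $\PP(\cdot\cap G)$ under lowering by $t$ has density at most $\exp(Ct(X_I^++1)/S)$ with respect to $\PP$. The same holds for raising, with $-X_I$ in place of $X_I$.
\item[(S2)] The event $\{X_I\ge t\}$ is $(t,e^{-t^2/(S+1)})$-erasable, by raising.
\item[(S3)] If $x\in L_r\cap A_I^-$ and we lower by $t\ge2r$, then afterwards $x\in L_r\subset A_I$.
\end{enumerate}

\begin{lemma}\label{crude}
With probability at least $1-Ce^{-cS}$, every $x\in L_S$ satisfies:
\begin{enumerate}
\item[(a)] $|X_{I_S(x)}|\le S/100$ and $|X_{I'_S(x)}|\le S/100$;
\item[(b)] if at least $S$ genuine cuts are above $x$, then at least $S/100$ of the $S$ nearest are free.
\end{enumerate}
\end{lemma}
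\begin{proof}
By drawing the bits of $I$ afresh, $\{|X_I|>S/100\}$ is $(S,2e^{-cS})$-erasable.

If (b) fails, then $g=0$ on a set $J$ of $\lceil0.99S\rceil$ entering edges of these cuts. There are at most $2^{S/10}$ choices of $J$. Given that $g$ vanishes on some edges of $J$, it vanishes on one more with probability at most $1/2$. So $\PP(g|_J=0)\le2^{-0.99S}$. On the other hand $\PP(\sum_Jg\le2S)\ge1/2$. By resampling, $\{g|_J=0\}$ is $(2S,2^{1-0.99S})$-erasable.

Apply Lemma \ref{erase}(a) with $\lambda=e^{c'S}$ and $c'$ small.
\end{proof}

\subsection{Behaviour of the bits above a small label}

We shall bound the quantity
\[\theta=2\vee\sup_{R,S\ge1}\frac{\sqrt S}R\,\EE[D;\ \diam L_R\ge S]\]
in terms of itself. It is finite, since $\diam L_R\le n$.

\begin{lemma}\label{common}
Suppose that for each $S$-block $I$ we are given an event $G_I$ which, conditionally on $\G$, is $(K,\varepsilon)$-erasable into $H$. Let $\mathcal H$ be the event that, for some $x\in L_r$ and some $I\in\{I_S(x),I_S'(x)\}$, the event $G_I$ holds and $L_r\subset A_I^-$. Then, for $\lambda\ge2+2K/r$,
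\[\PP(\mathcal H)\le\frac C\lambda+\frac{\theta r}{\lambda\sqrt S}+\lambda^C\varepsilon\,\PP(H).\]
\end{lemma}
\begin{proof}
As $D\ge1$, the middle term bounds $\PP(\diam L_r\ge\lambda^2S)$. Off this event, for every $y\in L_r$ the block $I$ is one of the $\lambda^2+4$ nearest blocks above $y$. Apply Lemma \ref{erase}(b).
\end{proof}

A \emph{selection} is a vertex $u$ that minimises $\ell$ over a $\G$-measurable set, with ties broken by a $\G$-measurable order. If the set is empty we put $\ell(u)=\infty$. The event $\{u=x,\ \ell(x)\le r\}$ is increasing in the bits above $x$. In particular, lowering through a block above $u$ does not change $u$. So we can apply (S1) to such a lowering on each event $\{u=x\}$ and sum over $x$.

\begin{proposition}\label{steep}
Let $r$ be a power of $2$, let $S=r^2$ and let $u$ be a selection. For every $a>0$,
\[\EE\big[\exp(aX^+_{I_S(u)}/r);\ \ell(u)\le r\big]\le C_a\theta^{1/4}.\]
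\end{proposition}
\begin{proof}
Since $\min(1,y)\le y^{1/4}$, it is enough to prove that, for integers $s\ge1$,
\begin{equation}\label{tail}
\PP\big(\ell(u)\le r,\ X_{I_S(u)}\ge sr\big)\le C\theta e^{-cs^2}.
\end{equation}
We may assume that $s$ exceeds a large constant, and that $s\le r$ because $X_I\le S/2$. Put
\[S_j=2^{-j}S,\qquad s_j=2^js,\qquad Q_j=\{\ell(u)\le r,\ X_{I_{S_j}(u)}\ge s_jr\}.\]
Let $j_*$ be the first $j$ with $s_jr>S_j/100$. Either $j_*=0$ or $S_{j_*}^2\ge25sr^3$. In both cases $S_{j_*}\ge\max(r,s^2)$. So $\PP(Q_{j_*})\le Ce^{-cs^2}$ by Lemma \ref{crude}.

Let $j<j_*$. On $Q_j\setminus Q_{j+1}$, lower by $2r$ through $I_{S_{j+1}}(u)$. Afterwards this block has $X\le4s_jr\le S_{j+1}/4$. By (S1), the density of the image is at most $\exp(Cs4^j)$. By (S3) and \eqref{nest}, the image lies in the event $\mathcal H$ of Lemma \ref{common}, for $S_j$-blocks and $G_I=\{X_I\ge s_jr\}$.

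By (S2), $G_I$ is $(s_jr,\exp(-s^28^j/2))$-erasable. Taking $\lambda=\exp(c's^28^j)$ with $c'$ small, we obtain
\[\PP(Q_j\setminus Q_{j+1})\le C\theta\,2^{j/2}\exp(Cs4^j-cs^28^j).\]
Summing over $j$ gives \eqref{tail}.
\end{proof}

\subsection{Small labels are close to each other}\label{small}

\begin{proposition}\label{theta}
We have $\theta\le C$.
\end{proposition}
\begin{proof}
Let $r$ be a large power of $2$, let $S=r^2$, and let $R\le r$ be an integer. We show that
\begin{equation}\label{goal}
\EE[D;\ \diam L_R\ge30S]\le C\theta^{1/4}R/r.
\end{equation}
By monotonicity and $\EE D\le4$, this implies $\theta\le C\theta^{1/4}$, and the result follows.

By Lemma \ref{crude} and \eqref{comp}, at a cost $Ce^{-cS}$ we may restrict the expectation in \eqref{goal} to the event of Lemma \ref{crude}(a). Write $I(x)=I_S(x)$, $I'(x)=I'_S(x)$, $j(x)=\lfloor|x|/S\rfloor$ and
\[\Delta(x)=\min_{y\notin A_{I(x)}}\ell(y)-\ell(x),\qquad\mathcal T=(2r+2R\mathbb Z)\cap[2r,3r].\]
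Lowering by $t$ through $I(x)$ adds $t$ to $\Delta(x)$. So the images of $\{|\Delta(x)|<R\}$ for different $t\in\mathcal T$ are disjoint, and $|\mathcal T|\ge r/(2R)$.

On $\{\diam L_R\ge30S\}$, call a corner of label $1$ at the vertex $x$ \emph{outer} if $L_R\not\subset A_{I(x)}$, and \emph{inner} otherwise.

\medskip
\emph{Outer corners.} Here $|\Delta(x)|<R$, and the corner keeps label $1$ when we lower through $I(x)$. Apply (S1), average over $t\in\mathcal T$ and sum over corners. The expected number of outer corners is then at most
\[\frac{CR}r\,\EE\Big[\sum_{z:\,\ell(z)=1}\exp(CX^+_{I(z)}/r)\Big]=\frac{CR}r\,\EE\big[D\exp(CX^+_{I(u_0)}/r)\big].\]
Here $u_0$ is the vertex of the first corner of label $1$ in an independent uniform ordering of the corners. It is a selection. By the Cauchy--Schwarz inequality, \eqref{comp} and Proposition \ref{steep}, the right side is at most $C\theta^{1/8}R/r$.

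\medskip
\emph{Inner corners.} Colour the integers red or blue by independent fair coins. Let $u$ be a selection over the vertices $y$ such that $j(y)$ is blue.

Suppose that $x$ carries an inner corner. Then $j(y)\ge j(x)-2$ for all $y\in L_R$, and $j(y_1)\ge j(x)+13$ for some $y_1\in L_R$. With probability $2^{-7}$, the integers $j(x)-2,\dots,j(x)+3$ are red and $j(y_1)$ is blue. In that case $u\in L_R$ and $j(u)\ge j(x)+4$, so that $x\notin A_{I'(u)}$.

For a block $I$, let $\ell_I$ be the least label outside $A_I$, and let $W_I$ be the number of corners outside $A_I$ with this label. Put $W=W_{I'(u)}$. The expected number of inner corners is at most $2^7\,\EE[W;\mathcal L]$, where
\[\mathcal L=\{\ell(u)\le R,\ \ell_{I'(u)}=1,\ |X_{I(u)}|\le S/100,\ |X_{I'(u)}|\le S/100\}.\]
On $\mathcal L$ we have $|\Delta(u)|<R$. Lowering by $t\in\mathcal T$ through $I(u)$ changes neither $u$ nor $W$. By (S3) and \eqref{nest}, it maps $\mathcal L$ into
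\[\mathcal L'=\{u\in L_r\subset A^-_{I'(u)}\}\cap F_{I'(u)},\]
where
\[F_I=\{\ell\ge\ell_I\text{ outside }A_I^-,\quad\ell\ge\ell_I-3r\text{ on }A_I^-,\quad X_I\ge-S/100\}.\]
Averaging (S1) over $t$ and using Proposition \ref{steep}, we get
\begin{equation}\label{inner}
\EE[W;\mathcal L]\le\frac{CR}r\,\EE\big[W\exp(CX^+_{I(u)}/r);\mathcal L'\big]\le\frac{CR}r\,\theta^{1/8}\,\EE[W^2;\mathcal L']^{1/2}.
\end{equation}

It remains to bound $W$. Let $d\ge1$. The inequalities of Harris and Hoeffding, applied given $\G$ to each event $\{u=x,\ \ell(x)\le r\}$, give
\[\PP\big(\ell(u)\le r,\ X_{I'(u)}<-r\sqrt d\big)\le e^{-2d}.\]
Let $G_I=F_I\cap\{W_I\ge d,\ X_I\ge-r\sqrt d\}$. On $G_I$, raising by $3r$ through $I$ makes $\ell_I$ the least label of all. By (S1), $G_I$ is therefore $(3r,e^{C\sqrt d})$-erasable into $\{D\ge d\}$. Lemma \ref{common} with $\lambda=8e^{c'd}$ and \eqref{comp} give
\[\PP(\mathcal L',\ W\ge d)\le C\theta e^{-cd}.\]
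Hence $\EE[W^2;\mathcal L']\le C\theta^{1/4}$. Together with \eqref{inner}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}(i)]
The equality is \eqref{iff}. For the bound we may assume that $S$ is large and $R\le\sqrt S$. Work under $\hP$. On $\Omega_S(R)$, choose $x\in L_R$ at distance more than $S$ from $v_0$, independently of the cuts. By \eqref{fold}, with probability at least $1/3$ these vertices are separated by at least $S/4$ cuts. Then, for one of the two vertices, the $\lceil S/8\rceil$ nearest cuts above it all separate them. By Lemma \ref{crude}(b), \eqref{bias} and \eqref{comp},
\[\tfrac13\,\mu_\kk(\Omega_S(R))\le\EE[D;\ \diam L_R\ge S/800]+Ce^{-cS}.\]
Proposition \ref{theta} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Distances $d$ are measured in the looptree. We first show that there is an absolute $c_1>0$ such that, for large $\sigma$,
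\begin{equation}\label{far}
\hP\big(d(v_0,o)\ge c_1\sigma\big)\ge c_1.
\end{equation}
For $p\le\sigma$ we have $\Lambda(p)\ge\sigma/p$. By Lemma \ref{walk}, a uniform leaf $v$ therefore satisfies $\sum\kappa_i\ge c\sigma$ with probability at least $1/2$. Given $(\kappa_i)$, the distance $d(v,o)$ is at most $\frac12\sum\kappa_i$ and has mean at least $\frac29\sum\kappa_i$. So $d(v,o)\ge c\sigma$ with probability at least $c$, under $\PP$ and hence under $\hP$. On this event one of $v,o$ is at distance at least $c\sigma/2$ from $v_0$. Given the well-labelled looptree, the law of $v$ has density at most $2$ with respect to that of $o$. This proves \eqref{far}.

By monotonicity in $S$, we may now assume that $S=r^2$, where $r$ is a large power of $2$, and that $2001S\le c_1\sigma$. By (i), fix an absolute $\eta\in(0,1)$, a negative power of $2$, such that $\mu_\kk(\Omega_S(\eta r))\le c_1/2$. Let $x$ be uniform in $L_{\eta r}$. Let $J$ consist of the first $2000S$ edges of a geodesic from $x$ to $o$, or of all its edges if it is shorter. The geodesic is chosen from $x$ and the looptree alone. Let $w$ be the far end of $J$ and put $I=I_S(v_0)$.

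With $\hP$-probability at least $c_1/2$, we have $d(x,v_0)\le S$ and $|J|=2000S$. By \eqref{fold} and Lemma \ref{crude}(b), with probability at least $c_1/6-Ce^{-cS}$ the path $J$ moreover crosses the $5S$ nearest free cuts above $x$. These include the whole of $I$, so $w\notin A_I$.

Next we bound $\ell(w)$. Let $O$ be the maximum of $|\ell-\ell(x)|$ along $J$. For a fixed vertex $x$ and large $j$, resample $g|_J$ conditionally on $O\le2^jr$. The change of $\ell-\ell(x)$ is monotone along the rest of each cycle, so it is bounded everywhere by its maximal size on $J$. By Lemma \ref{path}, the event $\{2^{j-1}r<O\le2^jr\}$ is thus $(2^{j+2}r,C_a2^{-aj})$-erasable for every $a\ge3$. Apply Lemma \ref{erase}(b) with $\lambda=2^{j+4}/\eta$ and $a$ large. For our random $x$, this event has $\PP$-probability at most $C2^{-j}$.

Finally, $\hP(X_I<-Kr)\le e^{-2K^2}$ by \eqref{bias} and the inequalities of Harris and Hoeffding. Altogether, there is an absolute integer $K$ such that the event
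\[G=\Big\{\min_{y\notin A_I}\ell(y)\le Kr,\quad X_I\ge-Kr\Big\}\]
has $\hP(G)\ge c_1/10$ for large $r$.

On $G$, raise through $I$ one bit at a time, $Kr$ times. After $t$ steps, let $\Gamma_t$ be the least label outside $A_I^-$ minus the label of $v_0$. Then $\Gamma_0\ge0\ge\Gamma_{Kr}$, and $\Gamma_t$ decreases by $0$ or $1$ at each step. Whenever $0\le\Gamma_t<R$, the root still has label $1$ and the looptree belongs to $\Omega_S(R)$. By (S1) and \eqref{bias}, for each $t$ this has probability at most $C\mu_\kk(\Omega_S(R))$. If $\Gamma_0\ge R$, it happens for at least $R$ values of $t$. Hence
\[\frac{c_1}{10}\le\hP(G)\le\Big(1+C\,\frac{Kr+1}R\Big)\mu_\kk(\Omega_S(R)).\]
As $R\le r$, this is the desired bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
For tightness, it suffices to show for each $r$ that the number of corners in $L_r$ and the values of $g$ on the edges incident to $L_r$ are tight. Induction on $S$ then gives the tightness of $B_S(\omega)$. By \eqref{comp} we may work under $\PP$. Exchanging the roles of $\rho$ and of a uniform vertex gives
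\[\EE\Big[\frac{\#\{x\in L_r:\ x\text{ has degree at least }d\text{ in the map}\}}{N(2r)+1}\Big]\le\PP(D\ge d).\]
With \eqref{doubling}, this controls the number of corners. By resampling, the event that the $i$-th edge at $x$ has $g=s$ is $(s,3(2/3)^s)$-erasable. So Lemma \ref{erase}(a) controls the values of $g$.

By tightness and the locality of $\Phi^{-1}$ (Section \ref{bij}), $B_S(\omega)$ is a fixed function of $B_R(\Phi(\omega))$ with probability tending to $1$ as $R\to\infty$, uniformly in $\kk$. Hence the convergence of $\nu_{\kk_j}$ implies that of $\mu_{\kk_j}$.

Conversely, suppose that $\mu_{\kk_j}\to\mu$. The set $\Omega_S(R)$ is open, so $\mu(\Omega_S(R))\le CR/\sqrt S$ by (i). Letting $S\to\infty$ gives $\mu(\mathcal C)=1$. Let $\Phi_R(\omega)$ be the part of $\Phi(\omega)$ with labels at most $R$. Under $\mu$ and under each $\mu_{\kk_j}$, it equals the function $\Phi_{R,S}$ of $B_S(\omega)$, except with probability at most $CR/\sqrt S$. This gives the total variation bound with $\Phi_R$ in place of $B_R\circ\Phi$.

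Letting $j\to\infty$ and then $S\to\infty$, we see that the labelled map $\Phi_R(\omega)$ converges in law. So, $\mu$-almost surely, labels are distances to $\rho$ and $\Phi_R=B_R\circ\Phi$. The stated bound follows, and so does $\nu_{\kk_j}\to\Phi_*\mu$.

Finally, under all these laws, $\Omega_S(R)$ differs from an event determined by $B_{S'}(\omega)$ by probability at most $CR/\sqrt{S'}$. Thus $\mu_{\kk_j}(\Omega_S(R))\to\mu(\Omega_S(R))$. If the sizes tend to infinity then so does $\sigma$, and (ii) gives the lower bound for $\mu$.
\end{proof}

\end{document}
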